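\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf The general duality invariant self-interaction\\
of abelian $p$-forms in $D=4N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the general non-derivative $SO(2)$-duality invariant
self-interaction of a $2N$-form Maxwell field in every dimension $D=4N\ge8$.
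Such a theory is specified by a Lorentz and duality invariant function of an
auxiliary $2N$-form, but the independent arguments of this function were not
known explicitly. We construct them. Near a generic field configuration, the
general solution of the Gaillard-Zumino-Gibbons-Rasheed and
Pasti-Sorokin-Tonin conditions is parameterized by an arbitrary function of
$\binom{4N}{2N}-2N(4N-1)-1$ real polynomials, which we give in closed form and
prove to be independent. Their number is $41$ in $D=8$ and $857$ in $D=12$. We
also give a finite list of Lorentz scalars of which every invariant polynomial
is a rational function. Finally, we find a basis of the quartic interactions
for all $N$, consisting of $\lfloor(N+1)^2/4\rfloor$ elements, and the complete
sixth-order interaction in $D=8$.
\end{abstract}

\noindent{\it Keywords:} electromagnetic duality, $p$-form gauge fields,
non-linear electrodynamics, tensor invariants.

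\tableofcontents

\section{Introduction}

In four dimensions the duality invariant deformations of Maxwell's theory are
labeled by one function of one variable. For a $2N$-form field strength in
$D=4N\ge8$ the conditions for duality invariance look just the same. Their
solutions, however, may depend on a large number of scalars, and to write down
the general theory one has to know these scalars.

Three formulations of the problem are relevant here. In that of Gaillard,
Zumino, Gibbons and Rasheed (GZGR) \cite{GZ,GR} the Lagrangian is a Lorentz
scalar, and duality imposes on it a non-linear differential equation. In that
of Pasti, Sorokin and Tonin (PST) \cite{PST} the Hamiltonian is a duality
scalar, and a non-linear equation arises from Lorentz invariance. Buratti,
Lechner and Melotti \cite{BLM} derived the PST condition for all $D=4N$. They
solved both equations for the {\it canonical} theories, which involve only $FF$
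and $F\widetilde F$, and they found all parity preserving quartic interactions
in $D=8$. There are two, one of which is not canonical. They conjectured that
the two formulations always agree, and left open the classification at higher
orders and in $D\ge12$.

The third formulation uses an auxiliary tensor. It is due to Ivanov and Zupnik
\cite{IZ}, and was extended to $D=4N$ by Kuzenko \cite{Kuz19}. A related
construction was given by Avetisyan, Evnin and Mkrtchyan \cite{AEM}, and the
link with the PST approach was developed in \cite{INZ,FKLST,HLS}. Here the
interaction is any function of the auxiliary $2N$-form that is invariant under
the {\it linear} action of the Lorentz and duality groups. What remains is a
problem of invariant theory.

To our knowledge this problem has not been solved for any $N>1$. The known
closed-form models are mostly of the canonical type, see \cite{BLST,Kuz26}.
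Cederwall, Hutomo, Kuzenko, Lechner and Sorokin \cite{CHKLS} studied the
invariants of self-dual forms. They noted that by triality a single self-dual
four-form in $D=8$ is a traceless symmetric $8\times8$ matrix, with seven
invariant traces. A duality invariant theory involves both chiralities at once.
Hutomo, Lechner and Sorokin \cite{HLS} point out that there are then $41$
independent invariants,\footnote{A count of seven variables appears in
\cite{EJM}. Our construction confirms the number $41$.} and that no complete
classification of them is available.

In this paper we construct a complete set of independent invariants in every
dimension $D=4N\ge8$. The result is the list \eqref{basis8} for $D=8$ and the
list \eqref{basis12} for $D\ge12$. Inserting an arbitrary function of these
polynomials in \eqref{param} and \eqref{LN} gives, near a generic field
configuration, the general solution of the GZGR and PST conditions. We prove in
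addition that every invariant polynomial is a rational function of the scalars
\eqref{blocks8} or \eqref{blocks12}. The method is to diagonalize a symmetric
matrix built from the field, and to recover the components of the field in that
frame from their moments. The reduction to such a slice is a standard tool
\cite{PV}; see \cite{GHP} for an application to the rotation group in three
dimensions. The main work is to select a set of moments that is real, duality
invariant and exactly independent.

Section \ref{cond} reduces the two conditions to a linear problem. Its ideas
are taken from the literature, and it is included to make the treatment
self-contained. Sections \ref{eight} and \ref{twelve} contain the general
solutions in $D=8$ and $D\ge12$. In Section \ref{low} we classify the quartic
interactions in all dimensions, and treat the next two orders in $D=8$. Section
\ref{out} lists open problems. The longer proofs are collected in three
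appendices.

\section{The GZGR and PST conditions}\label{cond}

We set $D=2n$ with $n=2N$, and consider source-free theories whose Lagrangian
depends on the field strength but not on its derivatives. The electric and
magnetic fields $E$ and $B$ are spatial forms of odd rank $n-1$. A dot denotes
their euclidean scalar product, and $E\times B=-B\times E$ is the spatial
vector dual to $E\wedge B$. The Lagrangian $\cL(E,B)$ and the Hamiltonian
$\cN(\cD,B)=\cD\cdot E-\cL$ are smooth rotation invariant functions, with
\begin{equation}\label{diff}
d\cL=\cD\cdot dE-H\cdot dB,\qquad d\cN=E\cdot d\cD+H\cdot dB .
\end{equation}
The free theory has $\cL=\frac12(E^2-B^2)$. The fields $(E,B,\cD,H)$ correspond
to $(\mathcal E^2,\mathcal B^2,\mathcal B^1,-\mathcal E^1)$ of \cite{BLM}, and
the two consistency conditions read
\begin{align}
E\cdot B&=\cD\cdot H,&&\text{(GZGR condition)},\label{gzgr}\\
\cD\times B&=E\times H,&&\text{(PST condition)}.\label{pst}
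\end{align}
We shall also use the combinations
\begin{equation}
e=\tfrac12\,(E+\cD),\qquad b=\tfrac12\,(B+H).
\end{equation}
We work in a region where each of the pairs $(E,B)$, $(\cD,B)$ and $(e,b)$ can
serve as the independent variables. By the inverse function theorem this holds
for weak fields in every theory that starts with the free Lagrangian.

\subsection{Equivalence of the two approaches}

An infinitesimal boost with parameter $\beta$ acts as $\delta_\beta E=C_\beta B$,
$\delta_\beta B=-C_\beta E$, where $C_\beta$ is defined by
$A\cdot C_\beta B=\beta\cdot(A\times B)$ for all $A$. The generator of duality
rotations acts as $\delta_{\rm d}\cD=B$, $\delta_{\rm d}B=-\cD$. Equation
\eqref{diff} then gives, for any theory,
\begin{equation}\label{equiv}
\delta_\beta\cL=\beta\cdot(\cD\times B-E\times H),\qquad
\delta_{\rm d}\,\cN=E\cdot B-\cD\cdot H .
\end{equation}
Hence $\cL$ is a Lorentz invariant solution of \eqref{gzgr} if and only if
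$\cN$ is a duality invariant solution of \eqref{pst}. This is the equivalence
conjectured in \cite{BLM}. The argument is the four-dimensional one of
Bialynicki-Birula \cite{BB}, reviewed in \cite{BLST}, which does not depend on
the rank of the fields.

\subsection{Reduction to a linear problem}

Following \cite{IZ,Kuz19,INZ}, introduce the function
\begin{equation}
\cV=\cL-\tfrac12\,(E^2-B^2)+\tfrac14\,(\cD-E)^2-\tfrac14\,(B-H)^2 .
\end{equation}
From \eqref{diff} one finds $d\cV=(\cD-E)\cdot de+(B-H)\cdot db$. Denoting the
gradients of $\cV(e,b)$ by $\cV_e$ and $\cV_b$, we can therefore write the
theory in the parametric form
\begin{equation}\label{param}
E=e-\tfrac12\cV_e,\quad \cD=e+\tfrac12\cV_e,\quad
B=b+\tfrac12\cV_b,\quad H=b-\tfrac12\cV_b,
\end{equation}
\begin{equation}\label{LN}
\begin{split}
\cL&=\tfrac12\,(E^2-B^2)+\cV-\tfrac14\,\cV_e^2+\tfrac14\,\cV_b^2,\\[3pt]
\cN&=\tfrac12\,(\cD^2+B^2)-\cV-\tfrac14\,\cV_e^2-\tfrac14\,\cV_b^2 .
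\end{split}
\end{equation}
Conversely, these formulas satisfy \eqref{diff} for any $\cV$. Let $V$ be the
$n$-form with electric part $e$ and magnetic part $b$. It transforms as
$\delta_\beta(e,b)=(C_\beta b,-C_\beta e)$ and $\delta_{\rm d}(e,b)=(b,-e)$.
Using \eqref{param} we get
\begin{equation}
\delta_\beta\cV=\beta\cdot(\cD\times B-E\times H),\qquad
\delta_{\rm d}\cV=\cD\cdot H-E\cdot B .
\end{equation}
The conditions \eqref{gzgr} and \eqref{pst} thus hold precisely when $\cV(V)$
is invariant under infinitesimal Lorentz transformations and under
$\delta V=\widetilde V$. From now on an {\it invariant} is a function with both
properties. Parity invariance is not assumed.

\subsection{Chiral variables}\label{chiral}

Decompose $V=z+w$, with $z=\frac12(V+i\widetilde V)$ and
$w=\frac12(V-i\widetilde V)$. A duality rotation multiplies $z$ and $w$ by
opposite phases. A Lorentz scalar polynomial is therefore an invariant if and
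only if each of its terms has the same degree in $z$ as in $w$. For a
polynomial $f$ we denote by $\bar f$ the polynomial that equals its complex
conjugate on real $V$, and we put $\re f=(f+\bar f)/2$ and
$\im f=(f-\bar f)/2i$.

In algebraic questions we may treat $z$ and $w$ as independent complex
variables, and replace the Lorentz group by $SO(D,\mathbb C)$. We then use a
basis in which the metric is $\delta_{\mu\nu}$, $\mu=1,\dots,D$, and normalize
the Hodge operator so that $\star^2=1$. Its eigenspaces $\Lambda_+\ni z$ and
$\Lambda_-\ni w$ are orthogonal with respect to the bilinear product
$\la F,G\ra=\frac1{n!}F_{\mu_1\cdots\mu_n}G^{\mu_1\cdots\mu_n}$. Let $\cS$ be
the space of traceless symmetric $D\times D$ matrices. We abbreviate
\begin{equation}
h=\dim\Lambda_\pm=\tfrac12\tbinom{2n}{n},\qquad
g=\dim SO(D)=\tfrac12D(D-1),\qquad s=\dim\cS=g+D-1 .
\end{equation}

A matrix $X$ acts on $n$-forms as a derivation,
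\begin{equation}
(\widehat XF)_{\mu_1\cdots\mu_n}=\sum_{i=1}^n
X_{\mu_i}{}^\nu\,F_{\mu_1\cdots\nu\cdots\mu_n}.
\end{equation}
If $X$ is antisymmetric, or a multiple of the identity, $\widehat X$ commutes
with $\star$. If $X\in\cS$, it is symmetric and anticommutes with $\star$.
Consequently the tensor
\begin{equation}\label{T}
T_{\mu\nu}(z,w)=\frac1{(n-1)!}\,z_{\mu\rho_2\cdots\rho_n}\,
w_\nu{}^{\rho_2\cdots\rho_n},\qquad \tr(XT)=\la w,\widehat Xz\ra,
\end{equation}
is symmetric and traceless. It is real for real $V$, being a multiple of the
free energy-momentum tensor of $V$.

We call {\it splitting} a partition $\{I,I^c\}$ of $\{1,\dots,D\}$ into two
sets of $n$ elements. There are $h$ splittings, and we label each by the set
$I$ that contains $1$. If $\theta_I$ is the basis $n$-form with indices $I$,
the forms $\theta_I^\pm=(\theta_I\pm\star\theta_I)/\sqrt2$ are orthonormal
bases of $\Lambda_\pm$. We write $z=\sum z_I\theta_I^+$ and
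$w=\sum w_I\theta_I^-$. For a traceless diagonal matrix $X=\diag(x_\mu)$,
\begin{equation}\label{diagact}
\widehat X\,\theta_I^\pm=x_I\,\theta_I^\mp,\qquad x_I=\sum_{\mu\in I}x_\mu .
\end{equation}
For different splittings the linear forms $x_I\pm x_J$ do not vanish
identically, so the $h$ numbers $x_I^2$ are generically distinct.

We shall repeatedly use two elementary facts. First, a complex symmetric matrix
with distinct eigenvalues can be diagonalized by $SO(D,\mathbb C)$, with the
eigenvalues in any prescribed order. Second, if $\xi_1,\dots,\xi_r$ are
distinct, Vandermonde's determinant shows that the moments
\begin{equation}\label{vdm}
\sum_{i=1}^r\xi_i^k\,y_i^2,\qquad k=0,\dots,r-1,
\end{equation}
determine the squares $y_i^2$, and are local coordinates wherever all
$y_i\neq0$.

\subsection{Two notions of completeness}\label{notions}

{\it Functional bases.} We call a set of real invariant polynomials a
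functional basis if there is a dense open set of real fields $V$ on which their
differentials are independent, and near each point of which every smooth
invariant is a smooth function of them.

Suppose that $T$ has distinct eigenvalues for some $(z,w)$, as we shall verify
for all $D\ge8$. Then any
\begin{equation}\label{m}
m=2h-g-1=\tbinom{4N}{2N}-2N(4N-1)-1
\end{equation}
algebraically independent real invariant polynomials form a functional basis.
Indeed, a combination of Lorentz and duality generators that annihilates such a
pair $(z,w)$ also annihilates $T$. Since $T$ is duality invariant, the Lorentz
part commutes with $T$ and so vanishes, and then the duality part vanishes too.
The $g+1$ generators are thus independent vector fields outside the zero set of
a polynomial. By the Jacobian criterion, the same is true of the differentials
of $m$ algebraically independent polynomials. At the remaining real points the
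common level sets have dimension $2h-m=g+1$, so that their tangent spaces are
spanned by the generators. Every invariant is hence locally constant on them.

\medskip\noindent
{\it Rationally complete sets.} We call a set of Lorentz scalar polynomials
rationally complete if every invariant polynomial is a rational function of
them. This is a global property. To establish it we use the following standard
result \cite{PV}: if finitely many invariants of an algebraic group, acting on
a complex vector space, separate the orbits in a non-empty Zariski open set,
then they generate the field of rational invariants.

\section{The general solution in $D=8$}\label{eight}

In $D=8$ we have $h=35$ and $m=41$. The matrix
$\frac1{4!}z_{\mu\nu\rho\sigma}\gamma^{\mu\nu\rho\sigma}$ vanishes on the Weyl
spinors of one chirality. On those of the other it is a traceless symmetric
$8\times8$ matrix $S$. Define moreover the operator $Q$ on $\Lambda_-$,
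quadratic in $z$, by
\begin{equation}\label{Q}
Qu=\widehat{T(z,u)}\,z,\qquad\text{so that}\qquad
\la u',Qu\ra=\tr\big(T(z,u')\,T(z,u)\big).
\end{equation}
Our building blocks are the $43$ Lorentz scalars
\begin{equation}\label{blocks8}
\sigma_j=\tr S^j\quad(2\le j\le8),\qquad
c_k=\la w,Q^kw\ra\quad(0\le k\le34),\qquad\bar\sigma_3 .
\end{equation}
Their degrees in $(z,w)$ are $(j,0)$, $(2k,2)$ and $(0,3)$. We also write
$a=\la z,z\ra$, which is a non-zero multiple of $\sigma_2$, so that
$\bar a=c_0$. The result of this section is the following.

\medskip\noindent
{\it In $D=8$ the set \eqref{blocks8} is rationally complete, and the $41$ real
invariants}
\begin{equation}\label{basis8}
a\bar a,\qquad\re\big(\sigma_j^2\,\bar a^{\,j}\big)\quad(3\le j\le8),\qquad
\re\big(c_k\,\bar a^{\,k-1}\big)\quad(1\le k\le34)
\end{equation}
{\it form a functional basis.}

\medskip
The two elements of lowest degree are $a\bar a$ and $c_1=\tr T^2$. Up to
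normalization they are the canonical and non-canonical quartic interactions
$R_1$ and $R_2$ of \cite{BLM}.

\subsection{The triality frame}

By triality we may regard the spinor space on which $S$ acts as the vector
representation. The other two $35$-dimensional representations, those of $w$
and $T$, then become the two chiral halves of the four-forms over this space.
Since $\mathbf{35}_s\otimes\mathbf{35}_c=\mathbf{35}_v\oplus\mathbf{350}\oplus
\mathbf{840}_v$ \cite{Sla}, there is only one covariant bilinear map from
$(S,w)$ to $T$. In this description $T$ is therefore a non-zero multiple of
$\widehat Sw$, and by \eqref{Q} we have $Q=\kappa\,\widehat S^{\,2}$ with a
constant $\kappa\ne0$.

Take $S=\diag(\lambda_1,\dots,\lambda_8)$, and let the splittings refer to the
spinor indices for the rest of this section. Equation \eqref{diagact} gives
\begin{equation}\label{frame8}
\sigma_j=\sum_\alpha\lambda_\alpha^j,\qquad T_I\propto\lambda_Iw_I,\qquad
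c_k=\kappa^k\sum_I\lambda_I^{2k}\,w_I^2 .
\end{equation}
In particular, for generic $z$ the map $w\mapsto T$ is invertible. So $T$ can
have distinct eigenvalues, as required in Section \ref{notions}.

\subsection{Independence}

The equation $\sigma_2=0$ defines an irreducible quadric in the space of
traceless $\lambda$, which lies in no hyperplane. None of
$\sigma_3,\dots,\sigma_8$ vanishes identically on it, because the power sums
can be assigned arbitrary values. We can thus choose $\lambda$ such that $a=0$,
the $\lambda_\alpha$ are distinct, the $\lambda_I^2$ are distinct, and
$\sigma_j\ne0$ for $j\ge3$. Choose also $w$ with all $w_I\ne0$ and
$\bar a\neq0$. By \eqref{vdm} and \eqref{frame8}, the $42$ functions
\[
a,\ \sigma_3,\dots,\sigma_8,\ \bar a,\ c_1,\dots,c_{34}
\]
are local coordinates on the space of pairs $(\lambda,w)$ at this point.

Now $c_1$ is real, while the conjugates of $\sigma_j^2\bar a^j$ and of
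$c_k\bar a^{k-1}$, $k\ge2$, contain a factor $a$. At the chosen point, and at
fixed $\bar a$, we therefore have $d(a\bar a)=\bar a\,da$ and, modulo $da$,
\begin{equation}
d\re(\sigma_j^2\bar a^j)=\sigma_j\bar a^j\,d\sigma_j,\qquad d\re c_1=dc_1,\qquad
d\re(c_k\bar a^{k-1})=\tfrac12\,\bar a^{k-1}dc_k\quad(k\ge2).
\end{equation}
These $41$ differentials are linearly independent. The polynomials
\eqref{basis8} are hence algebraically independent, and form a functional basis
by Section \ref{notions}.

\subsection{Rational completeness}

Consider two generic configurations with the same values of \eqref{blocks8}.
Their matrices $S$ have the same eigenvalues, and can be brought to the same
diagonal form. By \eqref{vdm} the remaining components are then related by
signs, $w_I'=\ve_Iw_I$. There are finitely many sign choices, and one that does
not preserve the polynomial $\bar\sigma_3$ changes its value outside a
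hypersurface. For generic $w$, the signs $\ve_I$ must thus preserve
$\bar\sigma_3$ identically. We show in Appendix \ref{signs} that such signs are
induced by a diagonal element of $SO(8)$. The two configurations then lie on
the same orbit, and rational completeness follows.

\section{The general solution in $D\ge12$}\label{twelve}

In higher dimensions there is no triality, and we diagonalize $T$ instead. The
building blocks are now
\begin{equation}\label{blocks12}
\begin{gathered}
\tau_j=\tr T^j\qquad(2\le j\le D),\\[3pt]
a_k=\la z,\widehat T^{\,2k}z\ra,\qquad
\bar a_k=\la w,\widehat T^{\,2k}w\ra\qquad(0\le k<h).
\end{gathered}
\end{equation}
The degree of $a_k$ is $(2k+2,2k)$, so that $a_k\bar a_0$ is an invariant. We
shall prove the following statement.

\medskip\noindent
{\it For every $D=4N\ge12$ the set \eqref{blocks12} is rationally complete, and
the real invariants}
\begin{equation}\label{basis12}
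\begin{gathered}
\tau_j\quad(2\le j\le D),\qquad\re(a_k\bar a_0)\quad(0\le k<h),\\[3pt]
\im(a_k\bar a_0)\quad(1\le k<h-s)
\end{gathered}
\end{equation}
{\it form a functional basis.}

\medskip
Their number is $(D-1)+h+(h-s-1)=m$. In $D=12$ it is $11+462+384=857$.

\subsection{The frame of the energy-momentum tensor}

Let $\Sigma$ be the set of pairs $(z,w)$ for which $T$ is diagonal,
$T=\diag(t_\mu)$. On $\Sigma$ equation \eqref{diagact} gives
\begin{equation}\label{frame12}
\tau_j=\sum_\mu t_\mu^j,\qquad a_k=\sum_It_I^{2k}z_I^2,\qquad
\bar a_k=\sum_It_I^{2k}w_I^2 .
\end{equation}
The new difficulty is that $t$, $z$ and $w$ are not free variables: they are
tied by the $s$ equations $T(z,w)=\diag(t_\mu)$. We deal with it by choosing a
configuration at which the dependent components vanish. In Appendix \ref{point}
we prove that there exist a point $P\in\Sigma$ and a set $\cA_1$ of $s$
splittings such that, at $P$:
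\begin{itemize}
\item[$i)$] the $t_\mu$ are distinct, and so are the $t_I^2$;
\item[$ii)$] the matrices $T(z,\theta_I^-)$, $I\in\cA_1$, form a basis of $\cS$;
\item[$iii)$] all $z_I$ are non-zero, and $w_I=0$ exactly for $I\in\cA_1$;
\item[$iv)$] $a_0=0$ and $\bar a_0\ne0$.
\end{itemize}

\subsection{Independence}

By $ii)$, near $P$ the constraints can be solved for the $w_I$ with
$I\in\cA_1$. Thus $\Sigma$ is smooth at $P$, with coordinates the traceless
vector $t$, all $z_I$, and the other $h-s$ components $w_I$. By $iii)$ the
dependent components satisfy $d(w_I^2)=0$ at $P$, and drop out of the
differentials of \eqref{frame12}. The Jacobian matrix of
\begin{equation}\label{coord}
\tau_2,\dots,\tau_D;\qquad a_0,\dots,a_{h-1};\qquad
\bar a_0,\dots,\bar a_{h-s-1}
\end{equation}
is therefore block triangular. Its three diagonal blocks are non-singular by
$i)$, $iii)$ and \eqref{vdm}. Hence \eqref{coord} are local coordinates on
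$\Sigma$.

The field of rational functions generated by \eqref{basis12} contains
$\bar a_k/\bar a_0=\overline{a_k\bar a_0}/(a_0\bar a_0)$ for $1\le k<h-s$.
These ratios are regular at $P$. At fixed $\bar a_0$, property $iv)$ gives at
$P$
\begin{equation}
\begin{gathered}
d(a_0\bar a_0)=\bar a_0\,da_0,\qquad
d(\bar a_k/\bar a_0)=d\bar a_k/\bar a_0,\\[3pt]
d\re(a_k\bar a_0)=\tfrac12\,(\bar a_0\,da_k+\bar a_k\,da_0)\qquad(k\ge1).
\end{gathered}
\end{equation}
Together with the $d\tau_j$ these are $m$ linearly independent differentials.
The field generated by the $m$ polynomials \eqref{basis12} has thus
transcendence degree $m$, which means that they are algebraically independent.
By $i)$ and Section \ref{notions} they form a functional basis.

\subsection{Rational completeness}

Take two generic configurations with the same values of \eqref{blocks12}. They
can be rotated into $\Sigma$ with the same $t$. By \eqref{vdm} they are then
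related by signs, $z_I'=\ve_Iz_I$ and $w_I'=\ve_I'w_I$.

We prove in Appendix \ref{signs} that $\Sigma$ is irreducible. A sign change
that does not preserve $\Sigma$ can therefore map only a proper closed subset
of $\Sigma$ into $\Sigma$. So for a generic configuration $(\ve,\ve')$
preserves all of $\Sigma$. The same appendix shows that such a sign change, if
it leaves $t\ne0$ unchanged, is a diagonal element of $SO(D)$, possibly
combined with $V\to-V$. The functions \eqref{blocks12} thus separate the
generic orbits of $SO(D,\mathbb C)\times\{\pm1\}$, and generate the rational
invariants of this group. These include all our invariant polynomials, because
$V\to-V$ is a duality rotation.

\section{Interactions of low order}\label{low}

For a theory with a weak-field expansion around the free one,
$\cV=\cV_4+\cV_6+\cdots$, where $\cV_{2k}$ is an arbitrary real invariant of
degree $(k,k)$. The number of new coupling constants at order $2k$ is the
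number of Lorentz singlets in $\Sym^k\Lambda_+\otimes\Sym^k\Lambda_-$.

\subsection{Quartic interactions in arbitrary dimensions}

Let capital letters denote groups of Lorentz indices, and define
\begin{equation}\label{K}
K_{x,l}=z_{AMR}\;z^{A}{}_{M'R'}\;w^{BMR'}\,w_B{}^{M'R}.
\end{equation}
Here $A$ and $B$ contain $2x$ indices each, $R$ and $R'$ contain $l$ indices
each, and $M$ and $M'$ contain the remaining $n-2x-l$. These polynomials are
real and parity even. In Appendix \ref{quart} we prove the following
classification.

\medskip\noindent
{\it In $D=4N$ a basis of the duality invariant quartic interactions is given
by}
\begin{equation}\label{Kbasis}
K_{x,l},\qquad 0\le l<x,\qquad x+l\le N .
\end{equation}
{\it Their number is $\sum_{l\ge0}\max(N-2l,0)=\lfloor(N+1)^2/4\rfloor$.}

\medskip
For $D=4,8,12,16,20$ there are $1,2,4,6,9$ interactions. The canonical one is
$K_{N,0}$. In $D=8$ we recover the count of \cite{BLM}, without assuming
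parity. In $D=12$ the non-canonical interactions are $K_{1,0}$, $K_{2,0}$ and
$K_{2,1}$.

\subsection{Sixth and eighth order in $D=8$}

In the triality frame $\Lambda_+$ consists of the traceless symmetric matrices
on $U=\mathbb C^8$, so that
$\Sym^k\Lambda_+=\Sym^k(\Sym^2U)-\Sym^{k-1}(\Sym^2U)$. The space
$\Sym^k(\Sym^2U)$ contains once each $GL(8)$ Young diagram with $2k$ boxes and
rows of even length. For diagrams with at most four rows, Littlewood's rule
\cite{Lit} gives the restriction to $O(8)$ as
$\{\nu\}=\sum_\delta[\nu/\delta]$, where $\delta$ runs over the diagrams with
even rows. In terms of the Dynkin labels
$(\nu_1-\nu_2,\nu_2-\nu_3,\nu_3-\nu_4,\nu_3+\nu_4)$ one obtains
\begin{align*}
\Sym^3\Lambda_+={}&(6000)_{1386}+(2200)_{4312}+(0022)_{840}+(4000)_{294}\\
&+(2100)_{567}+(0200)_{300}+2\,(2000)_{35}+(0000)_1,\\[5pt]
\Sym^4\Lambda_+={}&(8000)_{4719}+(4200)_{23400}+(0400)_{8918}+(2022)_{15092}\\
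&+(0040)_{294}+(0004)_{294}+(6000)_{1386}+(4100)_{3696}\\
&+2\,(2200)_{4312}+(1111)_{4096}+(0022)_{840}+3\,(4000)_{294}\\
&+(2100)_{567}+3\,(0200)_{300}+3\,(2000)_{35}+2\,(0000)_1 .
\end{align*}
The dimensions, shown as subscripts, add up to $\binom{37}3=7770$ and
$\binom{38}4=73815$. The decompositions for $\Lambda_-$ follow by exchanging
the first and third labels. All representations are self-conjugate, so the
singlets are counted by matching equal labels.

At sixth order only $(0200)$ and $(0000)$ match, giving {\it two} couplings. At
eighth order $(0400)$, $(2022)$, $(1111)$ and $(0004)$ contribute one singlet
each, $(4000)$ and $(0040)$ three each, $(0200)$ nine and $(0000)$ four. This
gives $23$ couplings.

The two sextic invariants can be taken to be $\sigma_3\bar\sigma_3$ and
$\tr T^3$. In fact, by \eqref{frame8} and \eqref{cubic}, a monomial $w_Iw_Jw_L$
appears in them with coefficients proportional to $\sigma_3$ and to
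$\lambda_I\lambda_J\lambda_L$, respectively, and these are linearly independent.
Thus
\begin{equation}
\cV_4=g_1\,a\bar a+g_2\tr T^2,\qquad
\cV_6=g_3\,\sigma_3\bar\sigma_3+g_4\tr T^3 .
\end{equation}
Expanding \eqref{param} and \eqref{LN}, we obtain the most general theory up to
terms of eighth order,
\begin{equation}
\begin{split}
\cL&=\tfrac12(E^2-B^2)+\Big[\cV_4+\cV_6+\tfrac14(\pa_e\cV_4)^2
-\tfrac14(\pa_b\cV_4)^2\Big]_{e=E,\,b=B},\\[3pt]
\cN&=\tfrac12(\cD^2+B^2)-\Big[\cV_4+\cV_6-\tfrac14(\pa_e\cV_4)^2
-\tfrac14(\pa_b\cV_4)^2\Big]_{e=\cD,\,b=B}.
\end{split}
\end{equation}
This answers a question raised in \cite{BLM}: the homogeneous PST equation of
sixth order has exactly two independent duality invariant solutions.

\section{Conclusions and outlook}\label{out}

The canonical theories of \cite{BLM} depend on a function of one variable. The
general duality invariant theory in $D=4N\ge8$ depends on a function of the $m$
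variables \eqref{basis8} or \eqref{basis12}, none of which can be omitted.
Formulas \eqref{param} and \eqref{LN} turn this function into exact solutions
of both the GZGR and the PST conditions. Since all our variables are
homogeneous polynomials, they also parameterize the conformal theories, for
which $\cV$ is homogeneous of degree two \cite{Kuz26}. These depend on $m-1$
scale invariant ratios, that is, on $40$ variables in $D=8$.

The functional bases describe the solutions locally, near generic fields, and
rational completeness allows denominators. We have not determined generators
and relations for the {\it ring} of invariant polynomials. Nor have we tried to
minimize the degrees of the basis elements, which reach $136$ in $D=8$. It
would also be interesting to know which functions $\cV$ lead to causal
propagation.

The analogous problem for chiral forms in $D=4N+2$, in particular that of the
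$81$ invariants of a self-dual five-form \cite{BLM2,HLS,CHKLS}, is not covered
by our proofs. Moments of the type \eqref{blocks12} can be defined there as
well. But $T$ is then quadratic in a single field, whereas Appendix \ref{point}
relies on its linearity in $w$.

\appendix

\section{Construction of the point $P$}\label{point}

{\it A rank estimate.} For every non-zero $X\in\cS$, each of the two maps
$\widehat X:\Lambda_\pm\to\Lambda_\mp$ has rank at least
\begin{equation}\label{rho}
\rho=\tfrac12\tbinom{2n-2}{n-1}.
\end{equation}
The two maps are transposes of each other, so their ranks are equal. The lines
in $\cS$ on which the rank is less than $\rho$ form a closed
$SO(D,\mathbb C)$-invariant subset of projective space. If this subset were not
empty, by Borel's fixed point theorem \cite{Bor} it would contain the highest
weight line $X_{\mu\nu}=k_\mu k_\nu$, with $k^2=0$. For this matrix
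$\widehat XF=k\wedge i_kF$. Its image on all $n$-forms is isomorphic to the
space of $(n-1)$-forms over $k^\perp/k$, of dimension $2\rho$. Each chiral
block has then rank $\rho$, a contradiction.

For $n=6$ we have $\rho=126$ and $s=77$. When $n$ increases by one, $\rho$ is
multiplied by $4-2/n>3$ and $s$ by less than $2$. For all $D\ge12$, therefore,
\begin{equation}\label{ineq}
\rho>s,\qquad h=(4-2/n)\,\rho>3s .
\end{equation}

\medskip\noindent
{\it Surjectivity.} By \eqref{T}, the map $w\mapsto T(z,w)$ fails to be onto
$\cS$ exactly when $\widehat Xz=0$ for some non-zero $X\in\cS$. The lines in
$\cS$ depend on $s-1$ parameters, and for each of them $z$ lies in a space of
dimension at most $h-\rho$. The exceptional $z$ thus form a set of dimension at
most $s-1+h-\rho\le h-2$. This set cannot contain the irreducible quadric
$\mathcal Q=\{z:\la z,z\ra=0\}$, which has dimension $h-1$. So for generic
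$z\in\mathcal Q$ the $h$ matrices $T(z,\theta_I^-)$ span $\cS$.

\medskip\noindent
{\it Three disjoint bases.} For a set $\cA$ of splittings, let $\rk\cA$ be the
maximum over $z\in\mathcal Q$ of the dimension of the span of the
$T(z,\theta_I^-)$ with $I\in\cA$. Since $\mathcal Q$ is irreducible, we can fix
one $z\in\mathcal Q$ at which all these maxima are attained and all $z_I\ne0$.
Edmonds' theorem \cite{Edm} states that a family of $h$ vectors spanning an
$s$-dimensional space contains three disjoint bases if and only if
\begin{equation}\label{edm}
h-|\cA|\ge3\,(s-\rk\cA)\qquad\text{for every subfamily }\cA .
\end{equation}

To verify this condition, put $f(\cA)=3\rk\cA-|\cA|$. Like the rank, this
function satisfies $f(\cA\cup\cA')+f(\cA\cap\cA')\le f(\cA)+f(\cA')$. The union
of two sets that minimize $f$ minimizes it again, and so there is a unique
largest minimizer. The signed permutation matrices of determinant one preserve
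$\mathcal Q$, and permute the forms $\theta_I^-$ transitively, up to sign. They
hence preserve $f$ and its largest minimizer, which must be either the empty
set or the set of all splittings. On these two sets $f$ takes the values $0$
and $3s-h<0$. Thus $f(\cA)\ge3s-h$ for all $\cA$, which is \eqref{edm}. We
denote three disjoint bases by $\cA_1$, $\cA_2$, $\cA_3$.

\medskip\noindent
{\it Choice of $w$.} Fix a traceless vector $t$ with property $i)$, and
consider the affine space
\[
W=\{\,w:\ T(z,w)=\diag(t_\mu),\quad w_I=0\ \text{ for }I\in\cA_1\,\}.
\]
Since $\cA_2$ is a basis, $W$ is non-empty and has dimension $h-2s$. A
splitting $I\notin\cA_1$ lies outside at least one of $\cA_2$ and $\cA_3$.
Solving the equations for the components in that basis, we see that $w_I$ takes
arbitrary values on $W$.

Moreover, $\bar a_0=\sum_Iw_I^2$ does not vanish identically on $W$. Otherwise
the directions of $W$ would form an isotropic subspace of dimension $h-2s$ in
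the non-degenerate space $\mathbb C^{h-s}$. This requires $2(h-2s)\le h-s$,
contrary to \eqref{ineq}. For generic $w\in W$ the point $P=(z,w)$ has
therefore all the properties $i)$--$iv)$.

\section{Resolution of the sign ambiguities}\label{signs}

In this appendix any $n$-element set may be used to label its splitting, so
that $\ve_I=\ve_{I^c}$. We write $\mu K$ for $\{\mu\}\cup K$. Whenever $\mu K$
and $\nu K$ occur together, $K$ is a set of $n-1$ indices different from $\mu$
and $\nu$.

\medskip\noindent
{\it A criterion.} Suppose that
\begin{equation}\label{crit}
\ve_{\mu K}\,\ve_{\nu K}=\eta_{\mu\nu}\quad\text{is independent of $K$, for all }
\mu\ne\nu .
\end{equation}
Then there are signs $\eta_\mu$ and an overall sign such that
\begin{equation}\label{char}
\ve_I=\pm\prod_{\mu\in I}\eta_\mu,\qquad\prod_{\mu=1}^D\eta_\mu=1 .
\end{equation}
Indeed, choosing $K$ disjoint from three distinct indices gives
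$\eta_{\mu\nu}\eta_{\nu\rho}=\eta_{\mu\rho}$, whence
$\eta_{\mu\nu}=\eta_\mu\eta_\nu$. The product $\ve_I\prod_{\mu\in I}\eta_\mu$
is unchanged when one index of $I$ is replaced, so it is constant. The second
equation in \eqref{char} follows from $\ve_I=\ve_{I^c}$. Up to the overall
sign, \eqref{char} is the action of $\diag(\eta_\mu)\in SO(D)$.

\medskip\noindent
{\it The case $D=8$.} We use the triality frame. A monomial $w_Iw_Jw_L$ is
invariant under the diagonal elements of $SO(8)$ only if $L$ or $L^c$ is the
symmetric difference $I\triangle J$. This forces $|I\cap J|=2$. Such triples of
splittings correspond to the partitions of the eight indices into four pairs,
on which the signed permutations act transitively. A non-zero cubic scalar of a
chiral four-form must therefore contain all of them:
\begin{equation}\label{cubic}
\bar\sigma_3\ \propto\sum_{\rm pairings}\pm\,w_I\,w_J\,w_{I\triangle J}.
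\end{equation}
Signs that preserve it obey $\ve_I\ve_J=\ve_{I\triangle J}$ whenever
$|I\cap J|=2$.

Take $K=\{\alpha,\beta,\gamma\}$, $K'=\{\alpha,\beta,\delta\}$ and
$J=\{\mu,\nu,\gamma,\delta\}$, with all six indices distinct. Then
$\ve_{\mu K}\ve_J=\ve_{\nu K'}$ and $\ve_{\nu K}\ve_J=\ve_{\mu K'}$, so that
$\ve_{\mu K}\ve_{\nu K}=\ve_{\mu K'}\ve_{\nu K'}$. Replacing one index at a
time we obtain \eqref{crit}. The overall minus sign in \eqref{char} would
reverse $\bar\sigma_3$, and is excluded.

\medskip\noindent
{\it The case $D\ge12$.} The set $\Sigma$ is defined by the $g$ quadratic
equations $T_{\mu\nu}=0$, $\mu<\nu$. By \eqref{T}, their differentials are
dependent only where $\widehat Xz=\widehat Xw=0$ for some non-zero $X\in\cS$
with vanishing diagonal. By \eqref{rho} and $\rho>s>g$, these points form a set
of dimension at most
\[
g-1+2(h-\rho)\le2h-g-2 .
\]
Every component of $\Sigma$ has dimension at least $2h-g$. The equations thus
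define a complete intersection which is non-singular in codimension one. By
Serre's criterion \cite{Eis} it is normal. Being a cone it is connected, and
hence it is reduced and irreducible. In other words, the $T_{\mu\nu}$ with
$\mu<\nu$ generate the ideal of $\Sigma$, and this ideal is prime.

A sign change $(\ve,\ve')$ that preserves $\Sigma$ must then preserve the
linear span of these $g$ quadratic forms. Explicitly,
\begin{equation}
T_{\mu\nu}=\tfrac12\sum_K\pm\,z_{\mu K}\,w_{\nu K}\qquad(\mu\ne\nu).
\end{equation}
The monomials in this sum are distinct, and different pairs $\{\mu,\nu\}$ have
no monomial in common. So each $T_{\mu\nu}$ goes into plus or minus itself,
that is, $\ve_{\mu K}\ve'_{\nu K}=\eta_{\mu\nu}$ for all $K$. Replacing $K$ by
its complement among the other $D-2$ indices gives also
$\ve_{\nu K}\ve'_{\mu K}=\eta_{\mu\nu}$. The product of the two relations shows
that $\ve_I\ve_I'$ is independent of $I$.

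For a traceless diagonal matrix $X$ we have $\tr(XT)=\sum_Ix_Iz_Iw_I$. The
choice $\ve'=-\ve$ would thus reverse $t$. Hence $\ve'=\ve$, the criterion
\eqref{crit} holds, and \eqref{char} is the desired conclusion.

\section{Basis of the quartic invariants}\label{quart}

{\it The product of two $n$-forms.} Two commuting algebras $sl(2)$ act on the
tensor product of two exterior algebras. The first is generated by the
contraction $C$ of one index from each factor, and by its adjoint. The second
is generated by the operators $J_\pm$ that move an index from one factor to the
other. Skew Howe duality \cite{Howe} states that the representation with spins
$(j,k)$ occurs together with exactly one irreducible representation $U_{jk}$ of
$O(D)$. Its Young diagram has two columns, of lengths $n-j+k$ and $n-j-k$. The
product of two $n$-forms is the subspace of zero weight, and so it decomposes
as
\begin{equation}
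\Lambda^n\otimes\Lambda^n=\bigoplus_{j,k\ge0,\ j+k\le n}U_{jk},
\qquad j,k\ \text{integer}.
\end{equation}
The exchange $\Pi$ of the two factors acts on $U_{jk}$ as $(-1)^k$. From the
diagrams, $U_{kj}\cong U_{jk}\otimes\det$. Under $SO(D)$ the $U_{jk}$ with
$j>k$ stay irreducible, while each $U_{jj}$ splits into two halves that are
exchanged by a reflection. All these $SO(D)$ representations are inequivalent,
and for $D=4N$ they are self-conjugate.

Let $\star_1$ and $\star_2$ be the Hodge operators on the two factors. They
anticommute with reflections, and so map $U_{jk}$ to $U_{kj}$. Consequently
$\star_1\star_2=\star_1\Pi\star_1\Pi$ acts on $U_{jk}$ as $(-1)^{j+k}$. The
space $\Sym^2\Lambda_\pm$ is defined by $\Pi=1$, $\star_1\star_2=1$ and
$\star_1=\pm1$. It contains one copy of $U_{jk}$ for each even pair $j>k$, and
one half of $U_{jj}$ for each even $j$. The two chiralities contain opposite
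halves. A basis of the invariants of degree $(2,2)$ is therefore
\begin{equation}
G_{jk}=\big\la(z\otimes z)_{jk},(w\otimes w)_{jk}\big\ra,\qquad
j>k\ \text{both even},\quad j+k\le n,
\end{equation}
where the subscript denotes the projection on $U_{jk}$. Applying $\star_1$
shows that the same expression obeys $G_{kj}=-G_{jk}$, and in particular
$G_{jj}=0$.

\medskip\noindent
{\it Relation with the contractions $K_{x,l}$.} Put $q=n-2x$. Let $\Pi_l$ be
the operator on $\Lambda^q\otimes\Lambda^q$ that exchanges $l$ indices between
the factors and then antisymmetrizes each factor. Up to a non-zero constant,
\[
K_{x,l}=\big\la C^{2x}(z\otimes z),\ \Pi_l\,C^{2x}(w\otimes w)\big\ra .
\]
Moving one index over and one back gives $J_-J_+=q-q^2\,\Pi_1$, and on this
space $J_-J_+=k(k+1)$. For $l<q$ the product $\Pi_1\Pi_l$ is a combination of
$\Pi_{l-1}$, $\Pi_l$ and $\Pi_{l+1}$, in which $\Pi_{l+1}$ has the non-zero
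coefficient $(q-l)^2/q^2$. For $l\le q$ the eigenvalue $p_l(k)$ of $\Pi_l$ is
hence a polynomial of degree exactly $l$ in $k(k+1)$.

The lowering operator $C^{2x}$ annihilates $U_{jk}$ for $j<2x$. For $j\ge2x$ it
rescales the scalar product on $U_{jk}$ by a non-zero factor. Setting
$y_{\max}=\min(x-1,N-x)$, we find
\begin{equation}
K_{x,l}=\sum_{y=0}^{y_{\max}}\gamma_{xy}\,p_l(2y)\,G_{2x,2y}
+\big(\text{terms $G_{jk}$ with $j>2x$ and $j>k$}\big),
\end{equation}
with $\gamma_{xy}\neq0$. In \eqref{Kbasis} the label $l$ runs over the same
range $0,\dots,y_{\max}$ as $y$, and $y_{\max}\le q$. The square matrix
$p_l(2y)$ is invertible, because the numbers $2y(2y+1)$ are distinct. The
passage from the $G_{jk}$ to the $K_{x,l}$ is thus block triangular with
invertible diagonal blocks, and \eqref{Kbasis} is a basis.

\begin{thebibliography}{99}

\bibitem{GZ} M.K. Gaillard and B. Zumino, {\it Duality rotations for
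interacting fields}, Nucl. Phys. {\bf B193} (1981) 221.

\bibitem{GR} G.W. Gibbons and D.A. Rasheed, {\it Electric-magnetic duality
rotations in non-linear electrodynamics}, Nucl. Phys. {\bf B454} (1995) 185,
hep-th/9506035.

\bibitem{PST} P. Pasti, D. Sorokin and M. Tonin, {\it Duality symmetric actions
with manifest space-time symmetries}, Phys. Rev. {\bf D52} (1995) 4277,
hep-th/9506109.

\bibitem{BLM} G. Buratti, K. Lechner and L. Melotti, {\it Duality invariant
self-interactions of abelian $p$-forms in arbitrary dimensions}, JHEP {\bf 09}
(2019) 022, arXiv:1906.07094.

\bibitem{IZ} E.A. Ivanov and B.M. Zupnik, {\it New approach to nonlinear
electrodynamics: Dualities as symmetries of interaction}, Phys. Atom. Nucl.
{\bf 67} (2004) 2188, hep-th/0303192.

\bibitem{Kuz19} S.M. Kuzenko, {\it Manifestly duality-invariant interactions in
diverse dimensions}, arXiv:1908.04120.

\bibitem{AEM} Z. Avetisyan, O. Evnin and K. Mkrtchyan, {\it Nonlinear (chiral)
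$p$-form electrodynamics}, JHEP {\bf 08} (2022) 112, arXiv:2205.02522.

\bibitem{INZ} E.A. Ivanov, A.J. Nurmagambetov and B.M. Zupnik, {\it Unifying
the PST and the auxiliary tensor field formulations of 4D self-duality}, Phys.
Lett. {\bf B731} (2014) 298, arXiv:1401.7834.

\bibitem{FKLST} C. Ferko, S.M. Kuzenko, K. Lechner, D.P. Sorokin and
G. Tartaglino-Mazzucchelli, {\it Interacting chiral form field theories and
$T\overline T$-like flows in six and higher dimensions}, JHEP {\bf 05} (2024)
320, arXiv:2402.06947.

\bibitem{HLS} J. Hutomo, K. Lechner and D.P. Sorokin, {\it On non-linear chiral
4-form theories in $D=10$}, arXiv:2509.14351.

\bibitem{BLST} I. Bandos, K. Lechner, D. Sorokin and P.K. Townsend, {\it On
$p$-form gauge theories and their conformal limits}, arXiv:2012.09286.

\bibitem{Kuz26} S.M. Kuzenko, {\it On nonlinear self-duality in $4p$
dimensions}, arXiv:2601.13022.

\bibitem{CHKLS} M. Cederwall, J. Hutomo, S.M. Kuzenko, K. Lechner and
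D.P. Sorokin, {\it Some remarks on invariants}, J. Phys. {\bf A59} (2026)
065203, arXiv:2509.14350.

\bibitem{EJM} O. Evnin, E. Joung and K. Mkrtchyan, {\it Democracy from
topology}, arXiv:2309.04625.

\bibitem{PV} V.L. Popov and E.B. Vinberg, {\it Invariant theory}, in: Algebraic
Geometry IV, Encyclopaedia of Mathematical Sciences {\bf 55}, Springer (1994),
Section 2.

\bibitem{GHP} P. G\"orlach, E. Hubert and T. Papadopoulo, {\it Rational
invariants of even ternary forms under the orthogonal group}, Found. Comput.
Math. {\bf 19} (2019) 1315.

\bibitem{BB} I. Bialynicki-Birula, {\it Nonlinear electrodynamics: Variations
on a theme by Born and Infeld}, in: Quantum Theory of Particles and Fields,
World Scientific (1983).

\bibitem{Sla} R. Slansky, {\it Group theory for unified model building}, Phys.
Rept. {\bf 79} (1981) 1.

\bibitem{Lit} D.E. Littlewood, {\it The Theory of Group Characters and Matrix
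Representations of Groups}, 2nd edition, Oxford University Press (1950).

\bibitem{BLM2} G. Buratti, K. Lechner and L. Melotti, {\it Self-interacting
chiral $p$-forms in higher dimensions}, arXiv:1909.10404.

\bibitem{Bor} A. Borel, {\it Linear Algebraic Groups}, 2nd edition, Springer
(1991), Theorem 10.4.

\bibitem{Edm} J. Edmonds, {\it Lehman's switching game and a theorem of Tutte
and Nash-Williams}, J. Res. Nat. Bur. Standards {\bf 69B} (1965) 73.

\bibitem{Eis} D. Eisenbud, {\it Commutative Algebra with a View Toward
Algebraic Geometry}, Springer (1995), Theorem 18.15.

\bibitem{Howe} R. Howe, {\it Perspectives on invariant theory: Schur duality,
multiplicity-free actions and beyond}, Israel Math. Conf. Proc. {\bf 8}
(1995) 1.

\end{thebibliography}

\end{document}
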